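\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mon}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\VB}{$\mathcal{VB}$}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Leaf spaces of strong compact type]{The leaf spaces of Poisson manifolds of strong compact type}
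\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Poisson manifold is of strong compact type if its source-simply connected symplectic groupoid is compact. Its leaf space is then a compact integral affine orbifold. Circles and certain two-tori have been realized in this way by means of K3 surfaces. We show that every compact integral affine orbifold occurs. More generally, an integral affine orbifold is the leaf space of a regular Poisson manifold of strong $s$-proper type if and only if the translational parts of its holonomy generate a finitely generated group. The proof prescribes the spherical periods of a linear family of $2$-forms. As an application, we construct two Poisson manifolds of strong compact type which have the same leaf space and the same leaves, but are not Morita equivalent.
\end{abstract}

\maketitle

\section{Introduction}

Compact semisimple Lie algebras are those whose simply connected group is compact. In Poisson geometry the role of that group is played by the Weinstein groupoid $\Sigma(M)\rightrightarrows M$, and Crainic, Fernandes and Mart\'inez Torres \cite{CFM1} say that $(M,\pi)$ is of \emph{strong compact type} if $\Sigma(M)$ is a compact Lie groupoid. Asking only for a proper source map gives the \emph{strong $s$-proper type}. A central result of their theory is that the leaf space of such a manifold is an \emph{integral affine orbifold}, whose lattice records how the symplectic areas of spheres vary from leaf to leaf \cite{CFM2,CFM3}.

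This paper is about the converse problem: \emph{which integral affine orbifolds are leaf spaces of Poisson manifolds of strong compact type?} The difficulty is that the leaves must be compact with finite fundamental group, that their symplectic classes must vary in every transverse direction, and that the family must nevertheless close up. The first example which is not symplectic was found by Mart\'inez Torres \cite{MT}. It rests on Kotschick's free symplectic circle actions with contractible orbits \cite{Kot}, its leaves are K3 surfaces, and its leaf space is a circle. Zwaan \cite{Zw} extended the method and realized all strongly integral affine two-tori, that is, those whose holonomy has integral translational parts. To our knowledge this is the best realization result available. These constructions use the Torelli theorem, and they require the holonomy of the leaf space to be found inside the isometry group of the K3 lattice.

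We solve the problem in all dimensions. By Theorem \ref{thm:main}, a connected integral affine orbifold is the leaf space of a regular Poisson manifold of strong $s$-proper type if and only if the translational parts of its holonomy generate a finitely generated group. The condition is automatic in the compact case, so that \emph{every compact integral affine orbifold is the leaf space of a Poisson manifold of strong compact type} (Corollary \ref{cor:compact}). No integrality of the translations is assumed. Neither is completeness, which for compact integral affine manifolds is a case of the Markus conjecture.

Our approach has a parallel in the work of Cabrera, Brahic and Ortiz \cite{CBO} on \VB-algebroids. They show that when the curvature of a Lie algebroid depends \emph{linearly} on a point of a flat vector bundle, the monodromy is governed by a single cohomology class, and only through its \emph{spherical} periods. In their setting integrability requires these periods to vanish. In ours the periods must fill out a prescribed lattice, and we divide the problem in two. First, we embed the affine structure in an integral linear representation and write down a linear family of symplectic forms on a torus. This family has the required periods, up to a factor $2$, but none of them is spherical. Second, we make them spherical by a fibrewise Kummer construction.

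The individual tools have a history. For regular Poisson manifolds, the description of monodromy by variations of symplectic area can be found in \cite{CF04}. Tori with linearly varying symplectic forms appear as reduced spaces in McDuff's non-Hamiltonian circle action \cite{McD}, and Kummer surfaces in Tolman's \cite{Tol}. Kummer manifolds of higher dimension were studied by Spanier \cite{Sp}, and Fern\'andez and Mu\~noz \cite{FM} obtained simply connected symplectic manifolds by resolving finite quotients of aspherical ones. To handle orbifold points we use the free actions of Serre \cite{Se}, and for non-compact leaf spaces the well-rounded retraction of Ash \cite{Ash}.

A second invariant introduced in \cite{CFM2} is the \emph{symplectic gerbe} defined by $\Sigma(M)$ over the leaf space. It is trivial in the examples of \cite{MT,Zw}, for reasons of dimension. By twisting our construction we obtain a Poisson manifold of strong compact type, with simply connected leaves and leaf space $\R^3/\Z^3$, whose gerbe is non-trivial (Theorem \ref{thm:gerbe}).

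Section 2 collects the background and gives a criterion for the strong $s$-proper type in terms of spherical periods. Section 3 contains the obstruction, the construction and the main theorem. Section 4 treats the application to gerbes.

\section{Background material about integral affine orbifolds and monodromy}

Manifolds are Hausdorff and second countable. Orbifolds are connected, effective and of positive dimension.

\subsection{Integral affine orbifolds}
An \textbf{integral affine orbifold} is an orbifold whose charts take values in $\R^n$, with local groups and changes of charts in $\GL_n(\Z)\ltimes\R^n$. Such orbifolds are developable \cite[Ch.~13]{Th}. We therefore write
\[B=U/\Gamma,\]
where $U$ is a connected, simply connected manifold and $\Gamma$ is a discrete group acting properly and effectively. The structure is given by a local diffeomorphism $\dev:U\to\R^n$, the \textbf{developing map}, satisfying
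\begin{equation}\label{eq:hol}
\dev(\gamma b)=A_\gamma\dev(b)+u_\gamma,\qquad A_\gamma\in\GL_n(\Z),\quad u_\gamma\in\R^n.
\end{equation}
The differentials of the components of $\dev$ span a $\Gamma$-invariant bundle of lattices $\Lambda\subset T^*U$, which determines the structure.

\begin{definition}
We say that $B$ has \textbf{finitely generated translations} if the vectors $u_\gamma$, $\gamma\in\Gamma$, generate a finitely generated subgroup of $\R^n$.
\end{definition}

Equivalently, the coordinates of all the $u_\gamma$ lie in one finitely generated subgroup $R\subset\R$. This does not depend on the developing map: if $\dev$ is replaced by $A\dev+c$, it suffices to add the coordinates of $c$ to $R$.

\begin{example}\label{ex:compact}
A compact $B$ has finitely generated translations. Indeed, $\Gamma$ is finitely generated, since it acts properly and cocompactly on a connected manifold. Let $R$ be generated by the coordinates of the $u_\gamma$, for $\gamma$ in a finite generating set. The affine maps with linear part in $\GL_n(\Z)$ and translation part in $R^n$ form a group, so all the $u_\gamma$ lie in $R^n$.
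\end{example}

\subsection{Poisson manifolds of strong compact type}
The Weinstein groupoid $\Sigma(M)$ of a Poisson manifold consists of cotangent paths modulo cotangent homotopy. We denote its source and target maps by $\bs$ and $\bt$. It is smooth, and then symplectic, if and only if the monodromy groups $\Mon_x\subset T^*_xM$ are locally uniformly discrete \cite{CF03,CF04}.

\begin{definition}[\cite{CFM1}]
A connected Poisson manifold is of \textbf{strong $s$-proper type} if $\Sigma(M)$ is a Hausdorff Lie groupoid with proper source map. It is of \textbf{strong compact type} if, in addition, $\Sigma(M)$ is compact.
\end{definition}

Suppose that $M$ is regular, with symplectic foliation $\F$ and conormal bundle $\nu^*$. The isotropy group of $\Sigma(M)$ at a point $x$ of a leaf $L$ fits in an exact sequence \cite{CF04}
\begin{equation}\label{eq:isotropy}
0\longrightarrow\nu^*_x/\Mon_x\longrightarrow\Sigma(M)_x\longrightarrow\pi_1(L,x)\longrightarrow1.
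\end{equation}
If $M$ is of strong $s$-proper type, then the leaves are compact with finite fundamental group. Moreover, $\Mon\subset\nu^*$ is a smooth bundle of lattices defining a transverse integral affine structure on $\F$, and this makes $M/\F$ into an integral affine orbifold \cite{CFM2}. We call it the \textbf{leaf space} of $M$. If the generic leaf is not simply connected, \cite{CFM2} also considers a non-effective refinement of this orbifold, which we shall not use. Manifolds of strong compact type are always regular \cite{CFM3}.

\subsection{Monodromy and spherical periods}
Let $E$ and $C$ be representations of $T\F$, and let $\Theta\in\Omega^2(\F;\Hom(E,C))$ be closed. These data define a Lie algebroid
\[D=T\F\times_ME\times_MC\longrightarrow E,\]
called a \VB-algebroid of type $0$ \cite{GM}. It is proved in \cite[\S3.3]{CBO} that the elements of the monodromy group of $D$ at $e\in E_x$ which project to zero in $T\F$ are exactly the \textbf{spherical periods}
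\begin{equation}\label{eq:CBO}
\int_\sigma\Theta(e),\qquad[\sigma]\in\pi_2(L,x).
\end{equation}

The cotangent algebroid of a regular Poisson manifold is an abelian extension of $T\F$ by $\nu^*$. It is thus the restriction to $M\times\{1\}$ of such a $D$, with $E=M\times\R$, $C=\nu^*$ and $\Theta$ the curvature of a splitting. Up to sign, the class of $\Theta$ is the transverse derivative of the leafwise symplectic form. Hence \eqref{eq:CBO} takes the form of \cite[Prop.~5]{CF04}:
\begin{equation}\label{eq:area}
\Mon_x=\{d_x\per_\sigma:\ [\sigma]\in\pi_2(L,x)\}.
\end{equation}
Here $\per_\sigma$ is the function near $x$ obtained by deforming $\sigma$ into the nearby leaves and taking symplectic areas.

A fibre bundle $p:P\to U$ with a smooth family of symplectic forms $\varpi_b$ on its connected fibres $P_b$ is a regular Poisson manifold. A family of (co)homology classes of the fibres is called \textbf{flat} if it is constant in local trivializations. The next criterion concerns families which, in cohomology, are linear in the sense of \cite{CBO}.

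\begin{proposition}\label{prop:criterion}
Let $B=U/\Gamma$ be an integral affine orbifold, and let $p:P\to U$ be a bundle of compact, connected, simply connected symplectic manifolds. Suppose that:
\begin{enumerate}[(i)]
\item there are flat classes $\kappa\in H^2(P_b;\R)$ and $\eta\in H^2(P_b;\R^N)$, and a constant $a\in\R^{N-n}$, such that
\[[\varpi_b]=\kappa+\langle\eta,\delta(b)\rangle,\qquad\delta(b):=(\dev(b),a);\]
\item the spherical periods of $\eta$ form the lattice $\Z^N$;
\item the action of $\Gamma$ lifts to a free action on $P$ by Poisson diffeomorphisms.
\end{enumerate}
Then $M=P/\Gamma$ is of strong $s$-proper type, with leaf space $B$. It is of strong compact type if $B$ is compact.
\end{proposition}

\begin{proof}
By \eqref{eq:area}, (i) and (ii), the monodromy group of $P$ at a point over $b$ is
\[\{\langle\lambda,d_b\delta\rangle:\lambda\in\Z^N\}=\Lambda_b,\]
where we identify the conormal space with $T^*_bU$. These groups are locally uniformly discrete, so $\Sigma(P)$ is smooth.

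The map $(\bt,\bs):\Sigma(P)\to P\times_UP$ is a surjective submersion. By \eqref{eq:isotropy}, the exponential map defines a smooth action of the torus bundle $T^*U/\Lambda$ which is free and transitive on its fibres. Local sections of $(\bt,\bs)$ therefore give local trivializations, and $\Sigma(P)$ is a bundle of tori over $P\times_UP$. Hence $\Sigma(P)$ is Hausdorff, and its source map is a fibre bundle with compact fibres.

The action of $\Gamma$ on $P$ is free and proper, so $P\to M$ is a covering of Poisson manifolds. Cotangent paths and homotopies lift uniquely along it, which gives $\Sigma(M)=\Sigma(P)/\Gamma$. The action on $\Sigma(P)$ is again free and proper. Thus $\Sigma(M)$ is Hausdorff, and its source map is a fibre bundle with compact fibres.

The leaves of $M$ are the quotients $P_b/\Gamma_b$, where $\Gamma_b$ is the stabilizer of $b$. Their fundamental groups and holonomy groups are both equal to $\Gamma_b$, and the monodromy lattice is $\Lambda$. So the leaf space is $B$. If $B$ is compact, then so are $M$ and $\Sigma(M)$.
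\end{proof}

\section{Realization of integral affine orbifolds}

We first show that finitely generated translations are necessary. We then construct the data of Proposition \ref{prop:criterion} under this hypothesis.

\subsection{The obstruction}

\begin{proposition}\label{prop:necessary}
The leaf space of a regular Poisson manifold of strong $s$-proper type has finitely generated translations.
\end{proposition}

\begin{proof}
Each leaf $L$ has a compact universal cover $\widetilde L$. By Reeb stability, $L$ has a neighbourhood of the form $(\widetilde L\times O)/\pi_1(L)$, where $O$ is a ball and the foliation is induced by the first factor. Consequently the groups $\pi_2(L,x)\simeq H_2(\widetilde L;\Z)$ form a local system of finitely generated abelian groups over $M$.

This local system becomes trivial on the universal cover $\widetilde M$. Each of its flat sections $\sigma$ defines a smooth function $\per_\sigma:\widetilde M\to\R$, constant along the leaves. These functions form a finitely generated group $\mathcal P$, which is invariant under deck transformations.

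By \eqref{eq:area}, the differentials of the elements of $\mathcal P$ are sections of the lattice bundle $\Mon$, and they exhaust each of its fibres. Choose $f_1,\dots,f_n\in\mathcal P$ whose differentials form a basis of the lattice at one point, and hence at all points. Then $f=(f_1,\dots,f_n)$ is a developing map of the transverse integral affine structure, whose holonomy group is that of the leaf space. For a deck transformation $\gamma$, the coordinates of
\[u_\gamma=f\circ\gamma-A_\gamma f\]
are constant functions belonging to $\mathcal P$. The constant functions in $\mathcal P$ form a finitely generated subgroup of $\R$.
\end{proof}

\subsection{The linear model}\label{sub:linear}
From now on, $B=U/\Gamma$ has finitely generated translations. Fix a finitely generated subgroup $R\subset\R$ containing the coordinates of all the $u_\gamma$. Choose a $\Z$-basis of $R$ and regard it as a vector $a\in\R^k$. Put $N=n+k$.

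\begin{lemma}\label{lem:linearize}
There is a representation $\varrho:\Gamma\to\GL_N(\Z)$ for which the map $\delta=(\dev,a):U\to\R^N$ is equivariant.
\end{lemma}

\begin{proof}
We have $u_\gamma=K_\gamma a$ for a unique integer $n\times k$ matrix $K_\gamma$. The identity $u_{\gamma\gamma'}=A_\gamma u_{\gamma'}+u_\gamma$ and uniqueness give $K_{\gamma\gamma'}=A_\gamma K_{\gamma'}+K_\gamma$. So
\[\varrho(\gamma)=\begin{pmatrix}A_\gamma&K_\gamma\\0&1\end{pmatrix}\]
is a representation, and the equivariance of $\delta$ is \eqref{eq:hol}.
\end{proof}

Let $m=N+1\geq2$, and consider
\[W=\R^N\times\R^N\times\R\times\R\ni(x,y,s,t),\qquad T=W/\Z^{2m}.\]
The group $\Gamma$ acts on $W$ and on $T$ by
\begin{equation}\label{eq:action}
\gamma(x,y,s,t)=\bigl(\varrho(\gamma)x,\ \varrho(\gamma)^{-\top}y,\ s,\ t\bigr).
\end{equation}
We introduce the constant forms
\[\omega_0=\sum_{i=1}^Ndx_i\wedge dy_i+ds\wedge dt,\qquad\eta_i=2\,dy_i\wedge dt,\qquad\eta=(\eta_1,\dots,\eta_N).\]
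For $v\in\R^N$, we set
\begin{equation}\label{eq:omegav}
\omega_v=\omega_0+\langle\eta,v\rangle=\sum_{i=1}^Ndx_i\wedge dy_i+d\bigl(s+2\langle v,y\rangle\bigr)\wedge dt.
\end{equation}
The last expression shows that $\omega_v$ is symplectic for every $v$. We also have $\gamma^*\omega_{\varrho(\gamma)v}=\omega_v$. Hence the forms $\omega_{\delta(b)}$ make $U\times T$ into a $\Gamma$-equivariant bundle of symplectic tori.

\begin{remark}
The periods of $\eta$ on $T$ form the lattice $2\Z^N$, but $\pi_2(T)=0$. The type $0$ \VB-algebroid over $T$ with side $\R^N$, core $\R$ and curvature $\eta$ is therefore integrable by \cite{CBO}, and the Poisson manifold $U\times T$ has zero monodromy. The modification below destroys the integrability of this \VB-algebroid, because non-zero periods \eqref{eq:CBO} tend to zero under dilations of $e$. The Poisson monodromy involves only the derivative of the periods with respect to $v$, which is independent of $v$ and so remains discrete.
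\end{remark}

To modify all the fibres by the same amount, we need compatible metrics with a uniform lower bound on the lengths of lattice vectors. For compact $B$, any equivariant family of compatible metrics has such a bound.

\begin{lemma}\label{lem:metric}
There is a smooth $\Gamma$-equivariant family of inner products $G_b$ on $W$, $b\in U$, such that $G_b$ is compatible with $\omega_{\delta(b)}$ and $G_b(w,w)\geq1/2$ for all $w\in\Z^{2m}\setminus\{0\}$.
\end{lemma}

\begin{proof}
An inner product on $\R^N$ is \emph{well-rounded} if its shortest non-zero integer vectors have length $1$ and span $\R^N$. By \cite{Ash}, there is a continuous $\GL_N(\Z)$-equivariant map from the space of all inner products to the subspace of well-rounded ones. Since $\Gamma$ acts properly on $U$, there is an equivariant family of inner products on $\R^N$ parametrized by $U$. Applying this map to it, we obtain a continuous equivariant family $g'_b$ of well-rounded inner products.

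Let $y\in\Z^N$ be non-zero. Some shortest vector $x$ has $\langle x,y\rangle\neq0$, and therefore
\[1\leq\langle x,y\rangle^2\leq g'_b(x,x)\,(g'_b)^{-1}(y,y)=(g'_b)^{-1}(y,y).\]
Next we choose a smooth equivariant family $g_b$ with $\frac12g'_b\leq g_b\leq2g'_b$. On a small $\Gamma_{b_0}$-invariant neighbourhood of $b_0$ the constant family $g'_{b_0}$ will do. Since the inequalities are convex, these local choices can be patched by an invariant partition of unity. Both $g_b$ and $g_b^{-1}$ are then at least $1/2$ on non-zero integer vectors.

For $w=(x,y,s,t)$, define
\[G_b(w,w)=g_b(x,x)+g_b^{-1}(y,y)+\bigl(s+2\langle\delta(b),y\rangle\bigr)^2+t^2.\]
This family is equivariant, and it is compatible with $\omega_{\delta(b)}$ by \eqref{eq:omegav}. Let $w\neq0$ be integral. If $y\neq0$, the second term is at least $1/2$. If $y=0$, then $G_b(w,w)=g_b(x,x)+s^2+t^2\geq1/2$.
\end{proof}

Thus $(W,G_b,\omega_{\delta(b)})$ is a Hermitian vector space of complex dimension $m$. Let $T[2]\subset T$ be the subgroup of $2$-torsion points. Distinct points of $\frac12\Z^{2m}$ are at distance more than $1/3$ from each other. So, for every $b$, the closed balls of radius $1/6$ centred at the points of $T[2]$ are embedded and disjoint.

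\subsection{Making the periods spherical}\label{sub:kummer}
Let $Z$ be the total space of the line bundle $\mathcal O(-2)\to\C P^{m-1}$. It is the quotient by $\pm1$ of the blow-up of $\C^m$ at the origin. The unitary group $\mathrm U(m)$ acts on $Z$, and the complement of the zero section is $(\C^m\setminus\{0\})/\pm1$.

\begin{lemma}\label{lem:local}
There is a $\mathrm U(m)$-invariant K\"ahler form on $Z$ which equals the standard form of $\C^m$ on $\{|z|\geq1/8\}$.
\end{lemma}

\begin{proof}
Put $\tau=\log|z|^2$. On $\C^m\setminus\{0\}$, the form $\frac i2\partial\bar\partial\varphi(\tau)$ is K\"ahler whenever $\varphi'>0$ and $\varphi''>0$. Fix $0<\epsilon<1/64$. We can choose such a $\varphi$ with $\varphi'=e^\tau$ for $|z|\geq1/8$ and $\varphi'=\epsilon+2e^{2\tau}$ for $\tau\ll0$. The form is standard in the first region. In the second it equals
\[\epsilon\,\tfrac i2\partial\bar\partial\log|z|^2+\tfrac i2\partial\bar\partial|z|^4.\]
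The first term is the pull-back of a Fubini--Study form, and $|z|^4$ is the square of a Hermitian norm on $\mathcal O(-2)$. The sum therefore extends smoothly to $Z$, and it is positive along the zero section.
\end{proof}

The fixed points of $-1$ on $T$ are the points of $T[2]$. Let $S_b$ be obtained from $T/\pm1$ by replacing the quotient of each ball of radius $1/6$ with the corresponding neighbourhood of the zero section in $Z$. The gluing uses a unitary frame of $(W,G_b,\omega_{\delta(b)})$. By Lemma \ref{lem:local}, the result does not depend on the frame and carries a K\"ahler form $\varpi_b$, equal to $\omega_{\delta(b)}$ outside the balls.

Unitary frames can locally be chosen smoothly in $b$. The $S_b$ are thus the fibres of a proper submersion $S\to U$, which is a fibre bundle. There is a continuous blow-down map
\[r:S\longrightarrow U\times(T/\pm1).\]
Both the action of $\Gamma$ and the translations by elements of $T[2]$ commute with $-1$ and preserve all the data. They therefore lift to $S$, preserving the fibrewise K\"ahler structures.

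We identify $H^2(T/\pm1;\R)$ with the $(\pm1)$-invariant part of $H^2(T;\R)$, which is the whole space. In this way $\omega_0$ and $\eta$ define flat classes $r^*[\omega_0]$ and $r^*[\eta]$ on the fibres $S_b$.

\begin{proposition}\label{prop:kummer}
The bundle $S\to U$ has the following properties.
\begin{enumerate}[(i)]
\item The fibres are compact, connected and simply connected.
\item There is a flat class $\kappa$ such that $[\varpi_b]=\kappa+\langle r^*[\eta],\delta(b)\rangle$.
\item The spherical periods of $r^*[\eta]$ form the lattice $\Z^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Compactness and connectedness are clear. Let $E_b\subset S_b$ be the union of the exceptional divisors. The complement $S_b\setminus E_b$ is the quotient of $W\setminus\frac12\Z^{2m}$ by the free action of $\Z^{2m}\rtimes\{\pm1\}$. Since $2m\geq4$, the latter group is the fundamental group of $S_b\setminus E_b$. The space $Z$ is simply connected. By van Kampen's theorem, restoring the divisor over a point of $T[2]$ kills the point reflections centred at its lifts. These reflections generate $\Z^{2m}\rtimes\{\pm1\}$, so $\pi_1(S_b)=1$.

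Before proving (ii) and (iii), we record two facts. First, $r$ identifies $H_2(S_b,E_b;\Z)$ with $H_2(T/\pm1,T[2];\Z)=H_2(T/\pm1;\Z)$. Since $H_1(E_b;\Z)=0$, we get an exact sequence
\begin{equation}\label{eq:H2}
H_2(E_b;\Z)\longrightarrow H_2(S_b;\Z)\overset{r_*}{\longrightarrow}H_2(T/\pm1;\Z)\longrightarrow0.
\end{equation}
Second, by the transfer \cite[Ch.~III]{Br}, twice any class of $H_2(T/\pm1;\Z)$ is the image of a class of $H_2(T;\Z)$.

(ii) Any $2$-cycle of $T$ can be moved off the balls. So $H_2(S_b;\R)$ is spanned by lines in the exceptional divisors and by images of $2$-cycles of $T$ which avoid the closed balls. Both kinds of cycles define flat classes near a given $b$. The class $[\varpi_b]-r^*[\omega_{\delta(b)}]$ vanishes on cycles of the second kind. Its value on the lines is independent of $b$, because the local model is fixed. This class is therefore flat, and we let $\kappa$ be its sum with $r^*[\omega_0]$.

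(iii) By (i) and the Hurewicz theorem, $\pi_2(S_b)=H_2(S_b;\Z)$. By \eqref{eq:H2}, we have to compute the periods of $[\eta]$ on $H_2(T/\pm1;\Z)$. The periods on $T$ lie in $2\Z^N$, so by the transfer those on $T/\pm1$ lie in $\Z^N$. Conversely, let $T_i\subset T$ be the $2$-torus with coordinates $(y_i,t)$. The quotient $T_i/\pm1$ is a $2$-sphere, doubly covered by $T_i$. The period of $[\eta]$ on it is the $i$-th standard basis vector of $\Z^N$.
\end{proof}

\subsection{The realization theorem}
It remains to make the action of $\Gamma$ free. For this we use a result of Serre \cite{Se}: every finite group acts freely and algebraically on some smooth complex projective surface which is a complete intersection. Such a surface is connected and simply connected, by the Lefschetz theorem.

\begin{theorem}\label{thm:main}
An integral affine orbifold $B$ is the leaf space of a regular Poisson manifold of strong $s$-proper type if and only if it has finitely generated translations. In this case the Poisson manifold can be chosen so that its leaves are K\"ahler, and their fundamental groups are the isotropy groups of $B$.
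\end{theorem}

\begin{proof}
The condition is necessary by Proposition \ref{prop:necessary}. Suppose that it holds, and let $S\to U$ be the bundle constructed above.

If $B$ is a manifold, let $Y$ be a point. Otherwise, let $Y$ be a simply connected projective surface on which $\GL_n(\Z/3)$ acts freely, endowed with an invariant K\"ahler form. We let $\gamma\in\Gamma$ act on $Y$ through $A_\gamma\bmod3$.

We claim that each stabilizer $\Gamma_b$ acts freely on $Y$. If $\gamma\in\Gamma_b$ has $A_\gamma=1$, then $\gamma$ is the identity near $b$. Being affine, it is the identity on $U$, so $\gamma=1$. Thus $\gamma\mapsto A_\gamma$ embeds $\Gamma_b$ as a finite subgroup of $\GL_n(\Z)$. By Minkowski's lemma, reduction modulo $3$ is injective on finite subgroups. This proves the claim.

It follows that $\Gamma$ acts freely on $P=S\times Y$. We endow the fibres $S_b\times Y$ with the product K\"ahler forms. The factor $Y$ adds a flat class to $\kappa$ and does not change the periods of $r^*[\eta]$. By Proposition \ref{prop:kummer}, all the hypotheses of Proposition \ref{prop:criterion} hold. Hence
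\[M=(S\times Y)/\Gamma\]
is of strong $s$-proper type with leaf space $B$. Its leaves are the K\"ahler manifolds $(S_b\times Y)/\Gamma_b$.
\end{proof}

\begin{corollary}\label{cor:compact}
An integral affine orbifold is the leaf space of a Poisson manifold of strong compact type if and only if it is compact.
\end{corollary}

\begin{proof}
A compact groupoid has a compact base, hence a compact leaf space. The converse follows from Example \ref{ex:compact}, the construction in Theorem \ref{thm:main} and the last assertion of Proposition \ref{prop:criterion}.
\end{proof}

The leaves have real dimension $2(n+k+1)$ if $B$ is a manifold, and $2(n+k+3)$ otherwise.

\begin{example}[Compact leaf spaces]
The corollary applies to $\R^n/L$ for every lattice $L$, whether or not $L$ is commensurable with a multiple of $\Z^n$. It applies to the integral affine Klein bottles, and to the orbifolds $\R^n/(\Z^n\rtimes F)$ for all finite subgroups $F\subset\GL_n(\Z)$, starting with the interval. It also applies to the mapping torus of a hyperbolic matrix in $\GL_2(\Z)$. Since $\pi_1(M)=\Gamma$ in our construction, this last case gives a Poisson manifold of strong compact type whose fundamental group has exponential growth.
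\end{example}

\begin{example}[A surface which is not a leaf space]
For $j\geq1$, let $I_j=[0,1]\times\{j\}\subset\R^2$ and $u_j=(2+1/j,0)$. Cut the plane along all the segments $I_j$ and $I_j+u_j$, and delete their endpoints. Glue the upper side of each segment to the lower side of its partner by a translation. The result is an integral affine surface whose holonomy contains the translations by all the $u_j$. These do not generate a finitely generated group, so this surface is not the leaf space of any regular Poisson manifold of strong $s$-proper type.
\end{example}

\section{Symplectic gerbes of strong compact type}

In this section $B$ is a compact integral affine manifold, and the leaves are simply connected. By Reeb stability, the projection $p:M\to B$ onto the leaf space is then a fibre bundle.

\subsection{Sections and Morita equivalence}
A \textbf{Morita equivalence} between symplectic groupoids is a principal bibundle $X$ with a symplectic form for which the graphs of both actions are Lagrangian \cite{Xu}. Two integrable Poisson manifolds are Morita equivalent if their Weinstein groupoids are. For groupoids of the kind considered here, a Morita equivalence induces an isomorphism of integral affine leaf spaces \cite{CFM2}.

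The torus bundle $\TT_B=T^*B/\Lambda$ is a symplectic groupoid over $B$. The \textbf{symplectic gerbe} of $M$ is \textbf{trivial} if $\Sigma(M)$ is Morita equivalent to $\TT_B$ over the identity of $B$. The obstruction to triviality is the Lagrangian Dixmier--Douady class of \cite{CFM2}. Integral affine automorphisms of $B$ lift to $\TT_B$, so the words ``over the identity of $B$'' can be omitted. The next observation is a special case of the theory in \cite{CFM2}.

\begin{lemma}\label{lem:section}
If $p:M\to B$ has a section, then the symplectic gerbe of $M$ is trivial.
\end{lemma}

\begin{proof}
The image $Q$ of the section meets each leaf transversally in one point. It is thus a Poisson transversal, with zero induced Poisson structure. Preimages of Poisson transversals under Poisson maps are Poisson transversals \cite{FrM}. Hence $X=\bs^{-1}(Q)$ and $H=\bs^{-1}(Q)\cap\bt^{-1}(Q)$ are symplectic submanifolds of $\Sigma(M)$. By \eqref{eq:isotropy}, the exponential map identifies the symplectic groupoid $H$ with $\TT_B$. Multiplication makes $X$ into a principal bibundle for $\Sigma(M)$ and $H$. The graphs of the actions are isotropic because the symplectic form is multiplicative, and they are Lagrangian by a dimension count.
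\end{proof}

The manifold $M=S/\Gamma$ of Theorem \ref{thm:main} has a section, given by the point $(0,0,\frac14,0)\in T\setminus T[2]$, which is fixed by \eqref{eq:action}. So $\TT_B$ is Morita equivalent to the Weinstein groupoid of a Poisson manifold of strong compact type, for every compact integral affine manifold $B$.

A bundle with simply connected fibres over a manifold of dimension at most two always has a section. Together with Corollary \ref{cor:compact}, this gives a classification.

\begin{corollary}
Let $n\in\{1,2\}$. Passing to the leaf space gives a bijection between Morita equivalence classes of Poisson manifolds of strong compact type with simply connected leaves of codimension $n$, and isomorphism classes of compact integral affine $n$-manifolds.
\end{corollary}

\subsection{A non-trivial gerbe}
The classification does not extend to $n=3$. Let $B=\R^3/\Z^3$, with coordinates $b_1,b_2,b_3$ and with $\Lambda$ spanned by the $db_i$. Let $\gamma_1,\gamma_2,\gamma_3$ be the standard generators of $\Gamma=\Z^3$.

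We run the construction of Section \ref{sub:linear} with $R=\frac12\Z$ and $a=\frac12$, so that $N=4$. Write $x=(x',x_4)$ and $y=(y',y_4)$. The action \eqref{eq:action} becomes
\[\gamma(x',x_4,y',y_4,s,t)=\bigl(x'+2x_4\gamma,\ x_4,\ y',\ y_4-2\langle\gamma,y'\rangle,\ s,\ t\bigr),\]
and it fixes $T[2]$ pointwise. Denote by $\partial_{y_3},\partial_s,\partial_t$ the corresponding basis vectors of $W$. Define a homomorphism $\chi:\Gamma\to T[2]$ by
\[\chi(\gamma_1)=\tfrac12\partial_{y_3},\qquad\chi(\gamma_2)=\tfrac12\partial_t,\qquad\chi(\gamma_3)=0.\]
Then $\gamma*w=\gamma w+\chi(\gamma)$ is a second action of $\Gamma$ on $T$. As observed in Section \ref{sub:kummer}, it induces an action on $S$ by Poisson diffeomorphisms. Let $M$ and $M'$ be the quotients of $S$ by the original action and by the twisted one, respectively.

\begin{theorem}\label{thm:gerbe}
The Poisson manifolds $M$ and $M'$ are of strong compact type, with leaf space $\R^3/\Z^3$. Their leaves over each point are simply connected and symplectomorphic. The symplectic gerbe of $M$ is trivial, and that of $M'$ is not. In particular, $M$ and $M'$ are not Morita equivalent.
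\end{theorem}

\begin{proof}
Propositions \ref{prop:criterion} and \ref{prop:kummer} apply to both actions, and Lemma \ref{lem:section} applies to $M$. It remains to show that the gerbe of $M'$ is non-trivial. We assume the contrary.

The forms $\eta_i=2\,dy_i\wedge dt$, $i=1,2,3$, are invariant under $-1$ and under the twisted action. They define real cohomology classes on the quotient of $\R^3\times T$ by $\Gamma\times\{\pm1\}$. We denote by $e_i\in H^2(M';\R)$ their pull-backs under the blow-down map.

\emph{Step 1: the Chern classes.} A Morita equivalence with $\TT_B$ is, in particular, a principal $\R^3/\Z^3$-bundle $X\to M'$ with an invariant symplectic form $\Omega$. The generators $\xi_i$ of the action satisfy $\iota_{\xi_i}\Omega=db_i$, and the reduced symplectic forms are the $\varpi_b$, up to an overall sign. Choose a connection $(\theta_1,\theta_2,\theta_3)$ with curvature $(F_1,F_2,F_3)$. The classes $[F_i]$ are integral. The form $\hat\omega=\Omega-\sum_i\theta_i\wedge db_i$ descends to $M'$ and restricts to $\pm\varpi_b$ on the leaves. Since $\Omega$ is closed,
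\begin{equation}\label{eq:exact}
d\hat\omega=-\sum_iF_i\wedge db_i.
\end{equation}
By Stokes' theorem, the restriction of $[F_i]$ to a leaf is $\mp\partial[\varpi_b]/\partial b_i$. After changing the sign of all the $F_i$ if necessary, Proposition \ref{prop:kummer}(ii) shows that $[F_i]$ and $e_i$ agree on the leaves. The leaves have $H^1=0$, so the Serre spectral sequence gives classes $\beta_i\in H^2(B;\R)$ with
\begin{equation}\label{eq:beta}
[F_i]=e_i+p^*\beta_i.
\end{equation}
Let $C_i\subset B$ be the $2$-torus $\{b_i=0\}$, oriented so that $\int_B\beta\wedge db_i=\int_{C_i}\beta$ for all closed $2$-forms $\beta$.

\emph{Step 2: a linear relation.} The point $\frac14\partial_s\in T\setminus T[2]$ is fixed by the twisted action of $2\Gamma$. It defines a map $j:\R^3/2\Z^3\to M'$ which lifts the covering of $B$, and $j^*e_i=0$. By \eqref{eq:exact}, the class $\sum_i[F_i]\wedge[db_i]$ vanishes. Pulling it back by $j$ and using \eqref{eq:beta}, we obtain
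\begin{equation}\label{eq:sum}
\int_{C_1}\beta_1+\int_{C_2}\beta_2+\int_{C_3}\beta_3=0.
\end{equation}

\emph{Step 3: the three terms modulo $\Z$.} Let $\sigma_i$ be any section of $M'$ over $C_i$. Since $[F_i]$ is integral, \eqref{eq:beta} gives
\[\int_{C_i}\beta_i\equiv-\int_{C_i}\sigma_i^*e_i\pmod\Z.\]

Over $C_1$, consider the map $(b_2,b_3)\mapsto\frac14\partial_s+\frac{b_2}2\partial_t$. It is equivariant for the twisted action of $\gamma_2$ and $\gamma_3$, and it avoids $T[2]$. So it defines a section $\sigma_1$. Since $y_1=0$ along it, $\sigma_1^*e_1=0$.

Over $C_2$, a section $\sigma_2$ exists because the leaves are simply connected. The twisted actions of $\gamma_1$ and $\gamma_3$ preserve the coordinates $(y_2,t)$. These coordinates therefore define a continuous map
\[p^{-1}(C_2)\longrightarrow(\R^2/\Z^2)/\pm1\simeq S^2.\]
The restriction of $e_2$ is the pull-back of the class of $2\,dy_2\wedge dt$, which has total integral $1$ on this sphere. Hence $\int_{C_2}\sigma_2^*e_2\in\Z$.

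Over $C_3$, consider the map $(b_1,b_2)\mapsto\frac14\partial_s+\frac{b_1}2\partial_{y_3}+\frac{b_2}2\partial_t$. It is equivariant for the twisted action of $\gamma_1$ and $\gamma_2$, and it avoids $T[2]$. It defines a section $\sigma_3$ along which $\eta_3$ pulls back to $\frac12db_1\wedge db_2$. Hence $\int_{C_3}\sigma_3^*e_3=\frac12$.

The left-hand side of \eqref{eq:sum} is thus congruent to $\frac12$ modulo $\Z$, which is a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{thm:gerbe} shows that the symplectic gerbe carries information beyond the leaf space, even in strong compact type. We have not determined which Lagrangian Dixmier--Douady classes occur over a given leaf space. That is what a full Morita classification with simply connected leaves would require when $n\geq3$.
\end{remark}

\end{document}
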